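\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\ZZ}[2]{\Z/#1\Z\oplus\Z/#2\Z}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torsion over $\Q(3^\infty)$ from rational isogenies]{A simpler proof of the classification of torsion over the compositum of all cubic fields}
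\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q(3^\infty)$ be the field generated by all cubic number fields. Daniels, Lozano-Robledo, Najman and Sutherland proved that exactly 20 groups arise as the torsion subgroup of $E(\Q(3^\infty))$ for an elliptic curve $E/\Q$, that 16 of them arise for infinitely many $j$-invariants, and that the others arise for 2, 2, 4 and 1 $j$-invariants. We deduce this theorem in full from the classification of torsion points and isogenies over $\Q$. The proof uses no enumeration of matrix groups, no classification of Galois images and no Chabauty argument, and each of its calculations can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

The study of torsion on elliptic curves defined over $\Q$ rests on two classifications. The first concerns rational points.

\begin{theorem}[Mazur \cite{mazur1}]\label{thm-mazur}
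A rational torsion point on an elliptic curve $E/\Q$ has order at most $10$ or equal to $12$.
\end{theorem}

The second concerns rational cyclic isogenies. It was completed by Mazur and Kenku after work of many authors; the $j$-invariants are collected in \cite[Table 4]{lozano}.

\begin{theorem}[Mazur \cite{mazur2}, Kenku \cite{kenku}]\label{thm-isog}
If $E/\Q$ has a rational cyclic isogeny of degree $n$, then $n\le 19$ or $n\in\{21,25,27,37,43,67,163\}$. If $n\in\{19,27,37,43,67,163\}$, then $j(E)\in\Z$. For $n=15$ and $n=21$, such an isogeny exists exactly when $j(E)$ lies in
\[
\Bigl\{-\tfrac{5^2}{2},\ -\tfrac{5^2\cdot 241^3}{2^3},\ -\tfrac{5\cdot 29^3}{2^5},\ \tfrac{5\cdot 211^3}{2^{15}}\Bigr\}
\quad\text{and}\quad
\Bigl\{\tfrac{3^3\cdot 5^3}{2},\ -\tfrac{3^2\cdot 5^6}{2^3},\ -\tfrac{3^3\cdot 5^3\cdot 383^3}{2^7},\ -\tfrac{3^2\cdot 5^3\cdot 101^3}{2^{21}}\Bigr\},
\]
respectively.
\end{theorem}

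One can ask how the torsion grows over the compositum $\Q(d^\infty)$ of all number fields of degree $d$. For $d=2$ the answer is due to Laska and Lorenz \cite{laska} and to Fujita \cite{fujita}. For $d=3$ it is the following theorem, of which this article gives a new proof.

\begin{theorem}[Daniels, Lozano-Robledo, Najman, Sutherland {\cite[Thm.~1.8]{DLNS}}]\label{thm-main}
For every elliptic curve $E/\Q$, the group $E(\Q(3^\infty))_\tor$ is finite and isomorphic to one of
\[
\begin{array}{ll}
\ZZ{2}{2M}, & M=1,2,4,5,7,8,13,\\
\ZZ{4}{4M}, & M=1,2,4,7,\\
\ZZ{6}{6M}, & M=1,2,3,5,7,\\
\ZZ{2M}{2M}, & M=4,6,7,9.
\end{array}
\]
The groups $\ZZ{4}{28}$, $\ZZ{6}{30}$, $\ZZ{6}{42}$ and $\ZZ{14}{14}$ occur for exactly $2$, $2$, $4$ and $1$ values of $j(E)$, respectively. Each of the other $16$ occurs for infinitely many.
\end{theorem}

\begin{remark}\label{rem-j}
The proof also recovers the nine exceptional $j$-invariants.
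\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$E(\Q(3^\infty))_\tor$ & $j(E)$\\\hline
$\ZZ{4}{28}$ & $351/4,\ \ -38575685889/16384$\\
$\ZZ{6}{30}$ & $-5\cdot 29^3/2^5,\ \ 5\cdot 211^3/2^{15}$\\
$\ZZ{6}{42}$ & the four values for $n=21$ in Theorem~\ref{thm-isog}\\
$\ZZ{14}{14}$ & $j_0:=3^3\cdot 5\cdot 7^5/2^7$
\end{tabular}
\end{center}
For each of the other groups we give one infinite family. The list of all families is a separate result \cite[Thm.~7.1]{DLNS}, which we neither use nor reprove.
\end{remark}

The proof in \cite{DLNS}, the only earlier one we know of, enumerates subgroups of $\operatorname{GL}_2(\Z/n\Z)$ by computer and determines the rational points on the resulting modular curves. These have genus up to 4, and several are treated by Chabauty's method. That proof also relies on the case $d=2$, on Sutherland's local-global theorem \cite{sutherland}, and on the tables of \cite{RZB,SZ}. Later classifications over other infinite extensions, such as \cite{chou,daniels}, likewise depend on computed Galois images.

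Here the only deep inputs are Theorems~\ref{thm-mazur} and~\ref{thm-isog}. We also use textbook facts about elliptic curves, classical equations for $X_0(N)$, and Hilbert's irreducibility theorem. Four observations replace the computations.
\begin{enumerate}
\item If Galois acts on a finite $2$-group $M\subseteq E(\Qbar)$ through an abelian group, then complex conjugation produces a cyclic isogeny of degree at least $\#M/4$ (Lemma~\ref{lem-abelian}).
\item A point of order $9$ or $27$ makes the discriminants of two isogenous curves dependent modulo cubes (Lemma~\ref{lem-disc}). Comparing their valuations excludes the orders $27$, $36$, $45$ and $63$.
\item In the absence of rational $2$-torsion, a point of order $4$ exists exactly when one explicit element of a cubic field is a square (Proposition~\ref{prop-2irr}). This leads to four elliptic curves of rank $0$, each settled by a short descent.
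\item All 16 infinite families come from one construction, and two unipotent matrices bound their torsion (Theorem~\ref{thm-families}).
\end{enumerate}

Several ideas are borrowed. The plan of bounding each primary component by means of isogenies is that of \cite{DLNS}, as are the substance of \S\ref{sec-field} and the discriminant argument in Lemma~\ref{lem-5-13}. For odd primes, the link between abelian division fields and independent isogenies appears in work of Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GL}; see also \cite{chou}. The use of $X_0(49)$ and $\Q(\sqrt{-7})$ to isolate $j_0$ is due to Elkies and Sutherland \cite[\S3]{sutherland}; we replace their explicit twisted model by a point count.

\section{Notation and terminology}\label{sec-notation}

Throughout, $E$ is an elliptic curve over $\Q$ with discriminant $\Delta$ and $j$-invariant $j$, and
\[
L:=\Q(2^\infty),\qquad F:=\Q(3^\infty),\qquad T:=E(F)_\tor.
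\]
We write $T[n]$ for the $n$-torsion of $T$ and $T(p)$ for its $p$-primary component. We view $\Qbar$ inside $\mathbb C$, put $G_K:=\Gal(\Qbar/K)$, and let $\gamma\in G_\Q$ be complex conjugation. A subgroup of $E(\Qbar)$ is \emph{rational} if it is $G_\Q$-stable; for example, $T[n]$ is rational. An $n$-\emph{isogeny} is a cyclic isogeny of degree $n$.

We use the following standard facts, along with reduction theory and the Tate curve \cite{silverman,silverman2}.
\begin{itemize}
\item The determinant of the action on $E[n]$ is the cyclotomic character.
\item $j\Delta=c_4^3$ is a cube and $(j-1728)\Delta=c_6^2$ is a square.
\item $\Q(E[3])$ is an extension of $\Q(\zeta_3,\sqrt[3]{\Delta})$ of $2$-power degree \cite[\S5.3]{serre}.
\item If $E(K)$ contains $E[p]$ and $P$, then the points $Q$ with $pQ=P$ generate an abelian extension of $K$ of exponent dividing $p$ (Kummer theory).
\item Let $E\colon y^2=f(x)$ with $f$ a monic cubic, and let $f(e)=0$. The halves of $(e,0)$ have $x$-coordinates $e\pm\sqrt{f'(e)}$, and the discriminant of $E/\langle(e,0)\rangle$ is $f'(e)$ times a square in $\Q(e)$. If $K$ contains the roots of $f$ and all their differences are squares in $K$, then $E[4]\subseteq E(K)$ \cite[Thm.~4.2]{knapp}.
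\end{itemize}

For the values of $N$ below, $X_0(N)$ has a coordinate $t$ whose zero and pole are cusps. A pair $(E,C)$, with $C$ cyclic of order $N$, thus has a \emph{parameter} $t\neq0$ in its field of definition. We have $j=J_N(t)$, where (Klein and Fricke; see \cite[\S3]{maier})
\begin{align*}
J_2(t)&=(t+16)^3/t,\qquad J_3(t)=(t+27)(t+3)^3/t,\\
J_5(t)&=(t^2+10t+5)^3/t=1728+(t^2+22t+125)(t^2+4t-1)^2/t,\\
J_7(t)&=(t^2+13t+49)(t^2+5t+1)^3/t=1728+(t^4+14t^3+63t^2+70t-7)^2/t,\\
J_9(t)&=(t+3)^3(t^3+9t^2+27t+3)^3/\bigl(t(t^2+9t+27)\bigr),\\
J_{13}(t)&=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t\\
&=1728+(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t.
\end{align*}
The dual isogeny has parameter $49/t$ when $N=7$ and $27/t$ when $N=9$. If $j\ne0,1728$, the cyclic subgroups of order $N$ correspond bijectively and Galois-equivariantly to the solutions of $J_N(t)=j$.

\section{The field \texorpdfstring{$\Q(3^\infty)$}{Q(3*)}}\label{sec-field}

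We begin by recasting \cite[Thms.~3.5 and 3.6]{DLNS} in the form we need.

\begin{lemma}\label{lem-field}
The field $F$ is the maximal abelian extension of $L$ of exponent $3$. Every finite quotient of $\Gal(F/\Q)$ has the form $V\rtimes W$, where $V$ is the image of $G_L$ and is an elementary abelian $3$-group, and $W$ is an elementary abelian $2$-group. In particular, its exponent divides $6$.
\end{lemma}

\begin{proof}
For an integer $d$ prime to $3$, the polynomial $x^3-3x^2-9dx+3d$ is Eisenstein at $3$ and has discriminant $18^2(1+3d)^2d$, so $\sqrt d\in F$. The polynomial $x^3-2$ gives $\sqrt{-3}\in F$. Hence $L\subseteq F$. Every cubic field becomes cyclic over $L$, so $F$ lies in the maximal abelian extension $F'$ of $L$ of exponent $3$.

The field $F'$ is Galois over $\Q$. The group of a finite Galois subextension $K/\Q$ has the stated form, with $W$ any Sylow $2$-subgroup. Commuting involutions over $\F_3$ are simultaneously diagonalizable, so $V$ is a direct sum of $W$-stable lines $V_i$. The subgroups $(\bigoplus_{k\ne i}V_k)\rtimes W$ have index $3$, and their common intersection with $V$ is trivial. Thus $K$ is generated by $K\cap L$ and cubic fields, and $F'=F$.
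\end{proof}

Since $L\subseteq F$, we may replace $E$ by a quadratic twist without changing the isomorphism type of $T$. Note also that the image of $G_L$ in a finite quotient of $G_\Q$ is the subgroup generated by the squares.

\begin{corollary}\label{cor-basic}
The following hold.
\begin{enumerate}[\rm(a)]
\item A rational cyclic subgroup with character $\chi$ lies in $T$ if and only if $\chi^6=1$.
\item We have $E[2]\subseteq T$. If $E(\Q)[2]\neq0$, then $T(2)\subseteq E(L)$.
\item If $E[2]\subseteq E(\Q)$ and $G_\Q$ acts on a torsion point $P$ by $\pm1$, then the halves of $P$ lie in $T$. In particular, $E[4]\subseteq T$.
\item We have $T(3)\ne0$ if and only if $E$ has a rational $3$-isogeny, and then $E[3]\subseteq T$. If $E$ has two rational subgroups of order $3$, then $E[9]\subseteq T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. For (b), $\Q(E[2])$ is the splitting field of a cubic; and if $E(\Q)[2]\ne0$, then $G_\Q$ acts on each $E[2^k]$ through a $2$-group. For (c), twist so that $P$ is rational and apply Kummer theory.

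For (d), a rational $3$-isogeny makes $G_L$ act on $E[3]$ by unipotent upper triangular matrices, so $E[3]\subseteq T$. Two of them give $E[3]\subseteq E(L)$, and then Kummer theory over $L$ gives $E[9]\subseteq T$. Conversely, suppose that $T(3)\ne0$. Either $T[3]$ is a rational line, or $G_\Q$ acts on $E[3]$ through a group $V\rtimes W$. In the second case the line fixed by $V$ is rational if $V\ne1$, and the action is diagonalizable if $V=1$.
\end{proof}

\section{Isogenies and finiteness results}

We apply Theorem~\ref{thm-isog} through a single invariant of the isogeny class.

\begin{lemma}\label{lem-D}
The integers $n$ such that some curve $\Q$-isogenous to $E$ has a rational $n$-isogeny are the divisors of one integer $D=D(E)$. A prime $p$ divides $D$ if and only if $E$ has a rational $p$-isogeny. If $C_1$ and $C_2$ are rational cyclic $p$-subgroups of $E$, then $\#C_1\cdot\#C_2/\#(C_1\cap C_2)^2$ divides $D$.
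\end{lemma}

\begin{proof}
Let $\Lambda_p$ be the $p$-adic Tate module. The curves isogenous to $E$ are obtained by replacing finitely many $\Lambda_p$, independently, by other $G_\Q$-stable lattices in $\Lambda_p\otimes\Q_p$. So $n$ occurs if and only if, for each $p$, there are two nested stable lattices with cyclic quotient of order $p^{v_p(n)}$. The set of such $n$ is therefore closed under divisors and least common multiples, and it is finite by Theorem~\ref{thm-isog}. If $E[p]$ is irreducible, all stable lattices are homothetic and $p\nmid D$. For the last claim, divide by $C_1\cap C_2$ to assume that it is trivial; then $E/C_1\to E\to E/C_2$ is cyclic (compare \cite[Lemma~7]{najman}).
\end{proof}

Thus $D$ is one of the integers listed in Theorem~\ref{thm-isog}. It is unchanged by quadratic twists.

\begin{lemma}\label{lem-abelian}
Let $M$ be a finite rational $p$-subgroup of $E$ on which $G_\Q$ acts through an abelian group. If $p$ is odd, then $M$ is a direct sum of two rational cyclic groups and $\#M$ divides $D$. If $p=2$, then $\#M$ divides $4D$.
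\end{lemma}

\begin{proof}
Since the action is abelian, the groups $(1\pm\gamma)M$ and $M^\pm:=\{P\in M:\gamma P=\pm P\}$ are rational. In a suitable basis of $\Lambda_p$, the matrix of $\gamma$ is $\mat100{-1}$ or $\mat0110$, and the second form is needed only for $p=2$.

In the first case $(1+\gamma)M$ and $(1-\gamma)M$ are cyclic and meet trivially. Their sum contains $2M$, which equals $M$ for odd $p$ and has index at most $4$ for $p=2$. In the second case $M^+$ and $M^-$ are cyclic and meet in a group of order at most $2$. Moreover $\#M\le\#M^+\cdot\#M^-$, because $1-\gamma$ embeds $M/M^+$ in $M^-$. In both cases Lemma~\ref{lem-D} gives the result.
\end{proof}

\begin{lemma}\label{lem-hasse}
Suppose that $j\in\Z$ and that $E(K)$ has a point of odd order $n$, where $[K:\Q]\le3$. Then $n\le14$, and $n\le5$ if $K=\Q$.
\end{lemma}

\begin{proof}
At a prime of $K$ above $2$, the reduction is good or additive. The torsion of odd order accordingly injects into the group of points of an elliptic curve over $\F_q$, with $q\le 2^{[K:\Q]}$, or into a component group of order at most $4$. Apply the Hasse bound.
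\end{proof}

\begin{proposition}\label{prop-primes}
Let $p\ge5$ be a prime with $T(p)\ne0$. Then either $p=7$ and $E[7]\subseteq T$, or $p\in\{5,7,13\}$ and $T(p)$ is a rational subgroup of order $p$.
\end{proposition}

\begin{proof}
If $E[p]\subseteq T$, then $\zeta_p\in F$, so $p-1$ divides $6$. Otherwise each $T[p^k]$, $k\ge1$, is rational and cyclic, say of order $n$, and its character satisfies $\chi^6=1$. After twisting by $\chi^3$, a generator is defined over a field of degree $1$ or $3$, and over $\Q$ if $p\equiv2\bmod3$. Among the values allowed by Theorem~\ref{thm-isog}, Theorem~\ref{thm-mazur} excludes $n=11,17,25$, and Lemma~\ref{lem-hasse} excludes $n=19,37,43,67,163$. Only $5$, $7$ and $13$ remain.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-primary components of \texorpdfstring{$E(\Q(3^\infty))_\tor$}{E(Q(3*))tors}}

In this section we bound $T(p)$ for $p=7$, $2$ and $3$. With Proposition~\ref{prop-primes}, this shows that $T$ is finite.

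\subsection{Full \texorpdfstring{$7$}{7}-torsion}

\begin{proposition}\label{prop-7full}
We have $E[7]\subseteq T$ if and only if $j=j_0$, and in that case $T(7)=E[7]$.
\end{proposition}

\begin{proof}
Let $K=\Q(\sqrt{-7})$, so that $G_K$ consists of the elements with square determinant on $E[7]$. We first claim that $E[7]\subseteq T$ if and only if $E[7]$ has two distinct lines $C_1,C_2$ that are defined over $K$ and conjugate over $\Q$. Note that a matrix $g$ interchanging two lines satisfies $g^2=-\det g$, so that $g^6=1$ if and only if $\det g$ is a non-square.

Given such lines, the square of every element of $G_\Q$ acts diagonally with entries in $\mu_3$, so $E[7]\subseteq T$. Conversely, suppose that $E[7]\subseteq T$. The image $V\rtimes W$ of $G_\Q$ is not abelian, by Lemma~\ref{lem-abelian} and because $49\nmid D$. So the diagonalizable group $V$ is not scalar, it has exactly two stable lines, and some element of $G_\Q$ interchanges them. Every such element has non-square determinant, so all other elements have square determinant. This proves the claim. It also shows that $E[7]$ is irreducible. Since $\zeta_{49}\notin F$, it follows that $T(7)=E[7]$.

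Now let $t\in K\setminus\Q$ be a root of $2t^2+31t+128$. Then
\[
t^2+13t+49=-\tfrac52(t+6),\quad t^2+5t+1=-\tfrac{21}2(t+6),\quad (t+6)^2=-\tfrac72(t+8),\quad (t+8)^2=\tfrac t2.
\]
Hence $J_7(t)=\frac{5\cdot21^3}{16}\cdot\frac{49}8=j_0$, and every curve with $j=j_0$ has lines as in the claim.

For uniqueness, an ordered pair $(C_1,C_2)$ as in the claim gives a $49$-isogeny $E/C_1\to E\to E/C_2$. This is a non-cuspidal $K$-point of $X=X_0(49)$, and it determines $(E,C_2)$ up to $\Qbar$-isomorphism. The value $j_0$ accounts for two such points, and $X$ has two rational cusps. So it suffices to show that $\#X(K)\le4$.

The curve $X$ is the elliptic curve $y^2+xy=x^3-x^2-2x-1$, which has complex multiplication by $K$ \cite{ligozat}. By Theorem~\ref{thm-isog}, $X(\Q)$ is finite. The endomorphism $\sqrt{-7}$ interchanges the two eigenspaces of $\Gal(K/\Q)$ on $X(K)\otimes\Q$, so $X(K)$ is finite too. The primes $3$ and $5$ are inert in $K$, and $X$ has $4$ and $6$ points modulo them. Therefore $\#X(K)$ divides both $\#X(\F_9)=16$ and $\#X(\F_{25})=36$.
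\end{proof}

\subsection{The \texorpdfstring{$2$}{2}-primary component}

The next lemma serves for both $p=2$ and $p=3$.

\begin{lemma}\label{lem-commute}
Let $p\in\{2,3\}$, and let $M=\langle P\rangle\oplus\langle Q\rangle\subseteq T$ be rational, with $P$ of order $p^k$, $k\ge2$, and $Q$ of order $p$. Put $H=G_\Q$ if $p=2$ and $H=G_L$ if $p=3$. Then each $\sigma\in H$ acts by
\[
\sigma P=a_\sigma P+c_\sigma Q,\qquad \sigma Q=p^{k-1}b_\sigma P+Q,\qquad a_\sigma\equiv1\bmod p,
\]
and $b,c\colon H\to\F_p$ are linearly dependent homomorphisms.
\end{lemma}

\begin{proof}
The line $p^{k-1}M$ is rational, and $H$ acts trivially on it and on $E[p]/p^{k-1}M$. This gives the shape of the action. The maps $b$ and $c$ describe the action on $E[p]$ and on $M/pM$, so they are homomorphisms. By Lemma~\ref{lem-field} and Corollary~\ref{cor-basic}(b), $H$ acts on $M$ through an abelian group. Hence $0=(\sigma\tau-\tau\sigma)P=p^{k-1}(b_\sigma c_\tau-b_\tau c_\sigma)P$ for all $\sigma,\tau\in H$.
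\end{proof}

\begin{proposition}\label{prop-2red}
Suppose that $E(\Q)[2]\ne0$. Then $T(2)$ embeds in $\ZZ4{16}$ or in $\ZZ88$. If $T$ has a point of order $4$ or $8$, then that order divides $D$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor-basic}(b), Lemma~\ref{lem-abelian} applies to each $T[2^k]$. So $\#T(2)$ divides $4D$, and is at most $64$. If $E[4]\subseteq T$, both claims follow. Otherwise $T(2)\simeq\ZZ2{2^k}$ with $k\le5$, and we may assume that $k\geq 2$. Apply Lemma~\ref{lem-commute} to $M=T(2)$. Corollary~\ref{cor-basic}(c) gives $b\ne0$, so $c=0$ or $c=b$. If $c=0$, then $\langle P\rangle$ is rational and $2^k\mid D$, and both claims follow again.

Suppose that $c=b$; it suffices to show that $k=4$. Every $\sigma^2$ fixes $P$, which means that
\[
a_\sigma^2+2^{k-1}b_\sigma\equiv1\bmod 2^k.
\]
For $k\le3$ this fails when $b_\sigma=1$. For $k=5$ it says that $(a_\sigma+8b_\sigma)^2\equiv1\bmod32$, so $a_\sigma+8b_\sigma\equiv\pm1\bmod16$. The point $R=2P+Q$ of order $16$ then satisfies $\sigma R=(a_\sigma+8b_\sigma)R=\pm R$. Thus $R$ is rational on a quadratic twist, contrary to Theorem~\ref{thm-mazur}.
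\end{proof}

\begin{proposition}\label{prop-2irr}
Let $E\colon y^2=f(x)$ with $f$ a monic irreducible cubic, let $e$ be a real root of $f$, and let $K=\Q(e)$. If $f'(e)$ is a square in $K$, then $T(2)=E[4]$ and $-\Delta$ is a square in $\Q$. Otherwise $T(2)=E[2]$.
\end{proposition}

\begin{proof}
As $E[2]$ is irreducible, every finite rational $2$-subgroup has the form $E[2^k]$. Suppose that $E[2^k]\subseteq T$ with $k\ge2$, and let $V\rtimes W$ be the image of $G_\Q$ in $\Aut E[2^k]$. The image of $G_K$ is a $2$-group of index $3$, so we may take it to be $W$. Then $\gamma\in W$ and $\det W=(\Z/2^k\Z)^\times$.

Let $W_0\subseteq W$ be the kernel of the action on $E[2]$. If $W_0=W$, then $W$ is normal and $V\rtimes W$ is abelian. Lemma~\ref{lem-abelian} would then give $4\mid D$, whereas $D$ is odd. So $W_0$ has index $2$. Each $\sigma\in W\setminus W_0$ is an involution that interchanges the two vectors of some basis $P,\sigma P$, so $\det\sigma=-1$. Consequently $\det W_0=1$, which forces $k=2$ and $\gamma\notin W_0$. The points of $E[4]$ fixed by $\gamma$ therefore form a cyclic group of order $4$ containing $(e,0)$. This group is $G_K$-stable because $W$ is abelian. The common $x$-coordinate of its generators lies in $K$, so $f'(e)$ is a square in $K$.

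Conversely, suppose that $f'(e)$ is a square in $K$. Let $e_1,e_2,e_3$ be the roots of $f$, so that each $f'(e_i)$ is a square in $F$, and put $\delta=(e_1-e_2)(e_1-e_3)(e_2-e_3)$. Then $-\Delta/16=-\delta^2=N_{K/\Q}f'(e)$ is a rational square. So $\delta\in\sqrt{-1}\,\Q$ is a square in $L$, as $\zeta_8\in L$. Each difference of two roots has the form $\pm\delta/f'(e_i)$ and is thus a square in $F$. Hence $E[4]\subseteq T$.
\end{proof}

\subsection{The \texorpdfstring{$3$}{3}-primary component}

For $x\in\Q^\times$, let $\Sigma(x)$ be the set of primes $\ell$ with $3\nmid v_\ell(x)$. It is empty exactly when $x$ is a cube.

\begin{lemma}\label{lem-disc}
Let $M\subseteq T$ be a rational subgroup isomorphic to $\ZZ3{3^k}$ with $k\ge2$, and let $\Delta'$ be the discriminant of $E'=E/3M$. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\Sigma(\Delta)=\Sigma(\Delta')\neq\emptyset$;
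\item $\Delta$ or $\Delta'$ is a cube, and $3^k\mid D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E'[3]=M/3M$. The homomorphisms $b$ and $c$ of Lemma~\ref{lem-commute} therefore cut out the fields $L(E[3])=L(\sqrt[3]\Delta)$ and $L(E'[3])=L(\sqrt[3]{\Delta'})$. A rational number that is a cube in $L$ is a cube in $\Q$, so by Kummer theory $\Delta$ and $\Delta'$ are linearly dependent in $\Q^\times/\Q^{\times3}$. If neither is a cube, (i) follows.

If $\Delta$ is a cube, then $E[3]\subseteq E(L)$ is a sum of two rational lines, by Lemma~\ref{lem-abelian}. One of them meets $3M$ trivially, so $3^k\mid D$ by Lemma~\ref{lem-D}. If $\Delta'$ is a cube, argue in the same way with $E'$ and the kernel of the dual isogeny.
\end{proof}

If $T$ has a point of order $9$, then a subgroup $M$ as in the lemma exists with $k=2$. Indeed, by Corollary~\ref{cor-basic}(d) we may take $M=T[9]$ unless $T[9]=E[9]$. In that case we take the preimage, under multiplication by $3$, of a rational subgroup of order $3$.

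\begin{proposition}\label{prop-27}
The group $T$ has no point of order $27$. Hence $T(3)$ is trivial or isomorphic to $\ZZ33$, $\ZZ39$ or $\ZZ99$.
\end{proposition}

\begin{proof}
Suppose that $M=T[27]$ has a point of order $27$. By Corollary~\ref{cor-basic}(d), $E$ has a rational $3$-isogeny, so $E[3]\subseteq M$ and $G_L$ acts unipotently on $E[3]$.

We first show that $3M\subseteq E(L)$. Since $\zeta_9\notin L$, the group $G_L$ is generated by the elements $\sigma$ with $\det\sigma\not\equiv1\bmod9$ on $\Lambda_3$. Fix one and put $\nu=\sigma-1$. Then $\nu$ is nilpotent modulo $3$, so $x+y\nu$ is invertible whenever $x\in\Z_3^\times$ and $y\in\Z_3$. Write $\tr\nu=3\alpha$ and $\det\nu=3\beta$. As $\det\sigma=1+3(\alpha+\beta)$, we have $3\nmid\alpha+\beta$. The relation $\nu^2=3\alpha\nu-3\beta$ gives
\[
\sigma^3-1=3\nu\bigl((1-\beta)+(1+\alpha)\nu\bigr),
\]
and this operator kills $M$ by Lemma~\ref{lem-field}. If $\beta\equiv1\bmod3$, then $1+\alpha$ is a unit, and the same relation gives $\sigma^3-1=9(-(1+\alpha)\beta+y\nu)$ for some $y\in\Z_3$. This is $9$ times an invertible operator, so it cannot kill $M$. Hence $1-\beta$ is a unit and $3\nu$ kills $M$, as required.

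By Lemma~\ref{lem-abelian}, $\#(3M)$ divides $D$, and $3M$ has a rational cyclic summand of order $9$. Galois acts on this summand by $\pm1$, so after a twist its points are rational. Lemma~\ref{lem-hasse} shows that $j\notin\Z$. Integrality of $j$ is an isogeny invariant, so $27\nmid D$ by Theorem~\ref{thm-isog}. Thus $3M$ is generated by a rational point of order $9$, and $M\simeq\ZZ3{27}$. Lemma~\ref{lem-disc} now provides a prime $\ell\in\Sigma(\Delta)\cap\Sigma(\Delta')$.

Suppose that $\ell\ne3$. The reduction at $\ell$ is bad, and the rational point of order $9$ prevents it from being additive. Over an unramified extension of $\Q_\ell$, then, $E$ is a Tate curve with parameter $q$, where $3\nmid v_\ell(q)$. Its points of order $9$ over that field lie in $\mu_9$, so $3M=\mu_9$. But then $E'$ has Tate parameter $q^9$, and $\ell\notin\Sigma(\Delta')$.

So $\ell=3$. Let $t$ be the parameter of $(E,3M)$ on $X_0(9)$, and put $u=t^2+9t+27$. The non-integral values $j=J_9(t)$ and $j(E')=J_9(27/t)$ are nonzero, so modulo cubes $\Delta\equiv tu$ and $\Delta'\equiv u$. If $v_3(t)\le1$ then $v_3(tu)=3v_3(t)$, and if $v_3(t)\ge2$ then $v_3(u)=3$. Either case is a contradiction.
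\end{proof}

\section{The structure of \texorpdfstring{$E(\Q(3^\infty))_\tor$}{E(Q(3*))tors}}

We now determine how the primary components can be combined. Two lemmas are used more than once.

\begin{lemma}\label{lem-curves}
The affine rational points on $Y_{a,b}\colon y^2=x(x^2+ax+b)$ have the following $x$-coordinates.
\begin{center}
\begin{tabular}{c|cccc}
$(a,b)$ & $(-22,125)$ & $(-6,13)$ & $(18,49)$ & $(-14,81)$\\\hline
$x$ & $0$ & $0$ & $0,\,-7$ & $0,\,3,\,9,\,27$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We use descent by $2$-isogeny \cite[Ch.~III]{ST}. Let $S(a,b)$ be the set of squarefree divisors $d$ of $b$, of either sign, such that $du^4+au^2v^2+(b/d)v^4$ is a square for some coprime integers $u,v$. It is a subgroup of $\Q^\times/\Q^{\times2}$. The rank $r$ satisfies $2^{r+2}=\#S(a,b)\cdot\#S(a',b')$, where $(a',b')=(-a/2,(a^2-4b)/16)$. In our four cases $(a',b')$ is $(11,-1)$, $(3,-1)$, $(-9,8)$ and $(7,-8)$.

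Each of the eight groups has order at most $2$. This is clear when the second entry is $-1$. Otherwise the second entry has a single prime factor, and it suffices to exclude $d=-1$. That value is impossible when the first entry is negative and the second positive, which leaves $(18,49)$ and $(7,-8)$. For $(18,49)$ the quartic is $32v^4-(u^2-9v^2)^2$, which is $3\bmod4$ or $32\bmod64$. For $(7,-8)$ it is congruent to $-(u^2+v^2)^2\equiv-1\bmod3$. So all four ranks are $0$.

The first curve has $2$ points over $\F_3$. The second has $4$ points over $\F_3$ and $6$ over $\F_7$. The third has $4$ points over $\F_3$, and the fourth has $8$ over $\F_5$. The torsion orders are thus at most $2,2,4,8$. These bounds are attained by the origin and $(0,0)$, together with $(-7,\pm14)$ on the third curve and $(3,\pm12)$, $(9,\pm18)$, $(27,\pm108)$ on the fourth.
\end{proof}

\begin{lemma}\label{lem-1521}
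If $D=15$ or $D=21$, then $T(3)=E[3]$.
\end{lemma}

\begin{proof}
Otherwise $T$ has a point of order $9$, and we apply Lemma~\ref{lem-disc} with $k=2$. By Theorem~\ref{thm-isog}, both $v_2(j)$ and $v_2(j(E'))$ are negative, and neither is divisible by $9$. The curves are $3$-isogenous, so by the theory of the Tate curve one of these valuations is three times the other. Hence $2$ lies in exactly one of $\Sigma(\Delta)$ and $\Sigma(\Delta')$. This gives $9\mid D$, which is false.
\end{proof}

We also record that if an element $w$ of a cubic field has characteristic polynomial $X^3-aX^2+bX-c$, then that of $w^2$ is
\begin{equation}\label{eq-square}
X^3-(a^2-2b)X^2+(b^2-2ac)X-c^2.
\end{equation}

\subsection{When \texorpdfstring{$49$ divides $\#T$}{49 divides \#T}}

\begin{proposition}\label{prop-49}
The order of $T$ is divisible by $49$ if and only if $j=j_0$, and then $T\simeq\ZZ{14}{14}$.
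\end{proposition}

\begin{proof}
By Propositions~\ref{prop-primes} and~\ref{prop-7full}, we need only find $T(p)$ for $p\in\{2,3,5,13\}$ when $j=j_0$. Suppose that $J_p(t)=j_0$ with $t\in\Q$. If $v_\ell(t)<0$, then $v_\ell(j_0)=p\,v_\ell(t)$, which is impossible since $j_0$ has denominator $2^7$. So $t$ is an integer divisible by $2^7$, and even by $2^{19}$ if $p=2$. But then $|J_p(t)|>10^6>j_0$. Hence $E$ has no rational $p$-isogeny, and $T(3)=T(5)=T(13)=0$. Finally $\Delta>0$, as $j_0>1728$, so $T(2)=E[2]$ by Proposition~\ref{prop-2irr}.
\end{proof}

For the rest of this section we assume that $j\ne j_0$. Every odd prime dividing $\#T$ then divides $D$. So the product of these primes is $1$, $3$, $5$, $7$, $13$, $15$ or $21$.

\subsection{When \texorpdfstring{$5$ or $13$ divides $\#T$}{5 or 13 divides \#T}}

\begin{lemma}\label{lem-5-13}
If $5$ or $13$ divides $D$, then $T(2)=E[2]$.
\end{lemma}

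\begin{proof}
Suppose that $T$ has a point of order $4$. Neither $20$ nor $52$ divides $D$, so Proposition~\ref{prop-2red} gives $E(\Q)[2]=0$; in particular $j\ne1728$. By Proposition~\ref{prop-2irr}, $-\Delta$ is a square, and hence so is $1728-j$. Let $t\neq0$ be the parameter of the isogeny. The formulas for $J_5$ and $J_{13}$ give a rational point with $x=-t$ on $Y_{-22,125}$ or $Y_{-6,13}$, contrary to Lemma~\ref{lem-curves}.
\end{proof}

\begin{proposition}\label{prop-5-13}
If $13$ divides $\#T$, then $T\simeq\ZZ2{26}$. If $5$ divides $\#T$, then $T\simeq\ZZ2{10}$ or $T\simeq\ZZ6{30}$. The last group occurs for exactly two values of $j$.
\end{proposition}

\begin{proof}
The first two claims follow from Lemmas~\ref{lem-1521} and~\ref{lem-5-13}. The last group occurs precisely when $D=15$ and $T(5)\ne0$.

The curve $E_1\colon y^2+3xy+2y=x^3+2x^2$ has the point $(0,0)$ of order $5$, and $j(E_1)=-5\cdot29^3/2^5$. So it has a rational $d$-isogeny $E_1\to E_d$ for each $d\mid15$. Since $j(E_1)\notin\Z$, there is no complex multiplication. The four values $j(E_d)$ are therefore distinct, and they exhaust the list in Theorem~\ref{thm-isog}. The curves $E_1$ and $E_3$ have rational points of order $5$; comparing $2$-adic valuations gives $j(E_3)=5\cdot211^3/2^{15}$. The curves $E_5$ and $E_{15}$ contain $\mu_5$, whose nonzero points are not defined over $F$. They have no other rational subgroup of order $5$, because $25\nmid D$, so $T(5)=0$ for both.
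\end{proof}

\subsection{When \texorpdfstring{$7$ divides $\#T$}{7 divides \#T}}

We need one modular equation. It is a form of an identity of Ramanujan \cite[Ch.~25, Entry~55]{berndt}.

\begin{lemma}\label{lem-modeq}
If $(E,C)$ has parameter $t$ on $X_0(7)$, then the parameters of its quotients by the three subgroups of order $2$ are the roots of
\[
\Phi(t,X)=X^3-t(t+8)X^2-t(8t+49)X+t^3.
\]
\end{lemma}

\begin{proof}
Passing to dual isogenies, we may replace $t$ by
\[
h=49/t=\bigl(\eta(\tau)/\eta(7\tau)\bigr)^4=q^{-1}-4+2q+8q^2-5q^3-4q^4+\cdots.
\]
The elementary symmetric functions of $h(2\tau)$, $h(\frac\tau2)$ and $h(\frac{\tau+1}2)$ are functions on $X_0(7)$ with poles only at $\infty$, hence polynomials in $h$. The first is $q^{-2}-12+O(q)$, so it equals $h^2+8h$. The second is $-8q^{-2}+15q^{-1}+36+O(q)$, so it equals $-8h^2-49h$. The third has leading term $-q^{-3}$ and no zeros in the upper half plane, so it equals $-h^3$.
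\end{proof}

\begin{lemma}\label{lem-28}
Suppose that $7\mid D$. Then $T(2)=E[4]$ if $j$ is
\[
J_7(-4)=351/4\qquad\text{or}\qquad J_7(-49/4)=-38575685889/16384,
\]
and $T(2)=E[2]$ otherwise.
\end{lemma}

\begin{proof}
Let $t$ be the parameter of the rational $7$-isogeny. When $E(\Q)[2]=0$, take $e$ and $K$ as in Proposition~\ref{prop-2irr}, and let $t'\in K$ be the parameter of the quotient by $(e,0)$. Its characteristic polynomial is $\Phi(t,X)$. The quartic in the formula for $J_7-1728$ is Eisenstein at $7$, so it has no root in $K$. Modulo squares in $K$ we therefore have $t'\equiv J_7(t')-1728\equiv f'(e)$. Thus $T(2)=E[4]$ if and only if $t'$ is a square in $K$.

For $t=-4$, the polynomial $\Phi(-4,X)=X(X+10)^2-(2X+8)^2$ has no root modulo $5$. Hence $E(\Q)[2]=0$, and $t'$ is visibly a square. The curves with $t=-49/4$ are $7$-isogenous to these, so they also have $T(2)=E[4]$.

Conversely, suppose that $T$ has a point of order $4$. Since $28\nmid D$, Proposition~\ref{prop-2red} gives $E(\Q)[2]=0$, so $t'$ is a square in $K$. Its norm is $-t^3$, so $-t$ is a rational square. We can thus write $-t'/t=w^2$, where $w^2$ has characteristic polynomial $X^3+(t+8)X^2-(8+49/t)X-1$. Choose the sign of $w\in K$ so that its characteristic polynomial is $X^3-(1+a)X^2+(1+b)X-1$. By \eqref{eq-square},
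\begin{equation}\label{eq-ab}
-t=a^2+2(a-b)+7,\qquad -49/t=b^2-2(a-b)+7.
\end{equation}
Multiplying these equations gives
\begin{equation}\label{eq-quartic}
a^2b^2-2(a-b)^2(a+b)+3a^2+8ab+3b^2=0.
\end{equation}
Suppose that $ab\ne0$, and put $r=b/a$. Then $r^2a^2-2(1-r)^2(1+r)a+3r^2+8r+3=0$. The discriminant of this quadratic in $a$ is a square, so
\[
g(r):=(1-r)^4(1+r)^2-r^2(3r^2+8r+3)=(r^2+1)(r^4-2r^3-5r^2-2r+1)
\]
is a square. Setting $x=-7(r-1)^2/(r^2+1)$, we find that
\[
x(x^2+18x+49)=\Bigl(\frac{14(r-1)}{(r^2+1)^2}\Bigr)^2g(r).
\]
By Lemma~\ref{lem-curves}, $x=0$ or $x=-7$, that is, $r=1$ or $r=0$. But $g(1)=-14$ and $r\ne0$. Hence $ab=0$, and \eqref{eq-quartic} leaves $(a,b)=(0,0)$, $(0,\frac32)$ and $(\frac32,0)$. By \eqref{eq-ab} these give $-t=7$, $4$ and $\frac{49}4$, and $7$ is not a square.
\end{proof}

\begin{remark}
The curve $y^2=g(r)$ is the genus $2$ curve to which Chabauty's method is applied in \cite[\S7]{DLNS}. Since $g$ is palindromic, it has two elliptic quotients, and $Y_{18,49}$ is one of them.
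\end{remark}

\begin{proposition}\label{prop-7}
We have $T\simeq\ZZ6{42}$ for the four values of $j$ with a rational $21$-isogeny, and $T\simeq\ZZ4{28}$ for the two values in Lemma~\ref{lem-28}. For every other $j\ne j_0$ such that $7$ divides $\#T$, we have $T\simeq\ZZ2{14}$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor-basic}(a) and (d), each of the primes $3$ and $7$ divides $\#T$ exactly when it divides $D$. The two lists of $j$-invariants are disjoint, so the result follows from Lemmas~\ref{lem-1521} and~\ref{lem-28}.
\end{proof}

\subsection{When only \texorpdfstring{$2$ and $3$ divide $\#T$}{2 and 3 divide \#T}}

\begin{proposition}\label{prop-36}
The group $T$ has no point of order $36$.
\end{proposition}

\begin{proof}
Suppose that it has one. If $E(\Q)[2]\ne0$, then $4\mid D$ by Proposition~\ref{prop-2red}. In that case we apply an isogeny of $2$-power degree, which preserves $T(3)$, and assume that $E$ itself has a rational $4$-isogeny. If $E(\Q)[2]=0$, we use Proposition~\ref{prop-2irr}. In both cases there is a point $(e,0)$ of order $2$ such that $K=\Q(e)$ has degree $1$ or $3$ and $f'(e)$ is a square in $K$. Quadratic twists preserve this property.

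Choose $M$ as in Lemma~\ref{lem-disc} with $k=2$. After a twist, $E$ is $y^2+Axy+By=x^3$ and $3M=\langle(0,0)\rangle$. The standard formulas for this model and its quotient are
\[
f(x)=x^3+\tfrac14(Ax+B)^2,\qquad\Delta=B^3(A^3-27B),\qquad\Delta'=B(A^3-27B)^3.
\]
Put $z=-(Ae+B)/(2e)$ and $\phi=3+A/z$. Then $e=-z^2$ and $Ae+B=2z^3$, whence
\[
f'(e)=z^4\phi,\qquad A=z(\phi-3),\qquad B=z^3(\phi-1),\qquad A^3-27B=z^3\phi^2(\phi-9).
\]
In particular $\phi=w^2$ for some $w\in K^\times$.

Suppose that $K=\Q$. Modulo cubes, $\Delta\equiv1-9/w^2$ and $\Delta'\equiv w^2-1$. Let $\ell$ be a prime. If $v_\ell(w)\ne0$, one of these two numbers is an $\ell$-adic unit. If $v_\ell(w)=0$, consider $w^2-9$ and $w^2-1$, which differ by $8$. For odd $\ell$, one of them is a unit. For $\ell=2$, both are divisible by $8$, so one has valuation exactly $3$. Thus $\Sigma(\Delta)\cap\Sigma(\Delta')=\emptyset$, and Lemma~\ref{lem-disc} gives $9\mid D$. But then $36\mid D$, which is impossible.

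Suppose that $K$ is cubic. If $\phi$ were rational, $A=z(\phi-3)$ would force $\phi=3$, which is not a square in $K$. So $A\ne0$, and $\phi$ has minimal polynomial $X^3-9X^2-tX+t$, where $t=A^3/B-27\ne0$. By \eqref{eq-square} there are $a,b,c\in\Q$ with
\[
a^2-2b=9,\qquad b^2-2ac=c^2=-t.
\]
Hence $4(a+c)^2=4a^2+4b^2=a^4-14a^2+81$, and $a^2$ is the $x$-coordinate of a rational point on $Y_{-14,81}$. Lemma~\ref{lem-curves} gives $a^2=0$ or $9$, and so $t=-81/4$ or $-36$. Modulo cubes, $(\Delta,\Delta')\equiv\bigl(\frac t{t+27},\frac1{t+27}\bigr)$, which is $(-3,\frac4{27})$ or $(4,-\frac19)$. So one of $\Sigma(\Delta)$, $\Sigma(\Delta')$ is $\{2\}$ and the other is $\{3\}$, contrary to Lemma~\ref{lem-disc}.
\end{proof}

\begin{corollary}\label{cor-23}
If no prime $p\ge5$ divides $\#T$, then $T$ is one of the groups in Theorem~\ref{thm-main}.
\end{corollary}

\begin{proof}
If $T(3)=0$, then $T$ contains $E[2]$ and embeds in $\ZZ4{16}$ or $\ZZ88$, by Propositions~\ref{prop-2red} and~\ref{prop-2irr}. This gives the eight $2$-groups in the list. If $T(3)\ne0$, then $3\mid D$. Since $24\nmid D$, the same propositions give $T(2)\subseteq E[4]$. By Propositions~\ref{prop-27} and~\ref{prop-36}, either $T(3)=E[3]$, or $T(2)=E[2]$ and $T(3)\subseteq E[9]$. Thus $T\simeq\ZZ ab$ with $(a,b)=(6,6)$, $(6,12)$, $(12,12)$, $(6,18)$ or $(18,18)$.
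\end{proof}

Propositions~\ref{prop-49}, \ref{prop-5-13} and~\ref{prop-7} and Corollary~\ref{cor-23} establish the list of groups in Theorem~\ref{thm-main}, together with the four finite counts.

\section{An infinite family for each remaining torsion structure}

The following theorem completes the proof of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-families}
Each group in Table~\ref{table-families} is isomorphic to $E(\Q(3^\infty))_\tor$ for elliptic curves $E/\Q$ with infinitely many $j$-invariants.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
$(m,n)$ & $T$ & $(m,n)$ & $T$\\\midrule
$(1,1)$ & $\ZZ22$ & $(1,13)$ & $\ZZ2{26}$\\
$(1,3)$ & $\ZZ66$ & $(1,16)$ & $\ZZ2{16}$\\
$(1,4)$ & $\ZZ24$ & $(2,2)$ & $\ZZ44$\\
$(1,5)$ & $\ZZ2{10}$ & $(2,4)$ & $\ZZ48$\\
$(1,7)$ & $\ZZ2{14}$ & $(2,6)$ & $\ZZ{12}{12}$\\
$(1,8)$ & $\ZZ28$ & $(2,8)$ & $\ZZ4{16}$\\
$(1,9)$ & $\ZZ6{18}$ & $(3,3)$ & $\ZZ{18}{18}$\\
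$(1,12)$ & $\ZZ6{12}$ & $(4,4)$ & $\ZZ88$\\
\bottomrule
\end{tabular}
\medskip
\caption{The curves in the family $(m,n)$ have independent rational cyclic subgroups of orders $m$ and $n$.}\label{table-families}
\end{table}

Fix $(m,n)$ from the table and put $N=mn$. Let $H_N=\{a\in(\Z/N\Z)^\times:a^6=1\}$, and let $X_N=X_1(N)/H_N$. Away from $j=0,1728,\infty$, this curve classifies, up to quadratic twist, the pairs $(E_0,C)$ in which $C$ is a Galois-stable cyclic subgroup of order $N$ whose character takes values in $H_N$.

\begin{lemma}\label{lem-genus}
The curve $X_N$ is isomorphic to $\mathbb P^1$ over $\Q$.
\end{lemma}

\begin{proof}
It has a rational cusp, and $X_0(N)$ has genus $0$. We have $X_N=X_0(N)$ unless $N=5$, $13$ or $16$. In those cases $X_N\to X_0(N)$ is a double cover, and it suffices to see that it has at most two branch points. For $N=5$ and $13$, it can ramify only at the two elliptic points of order $2$. For $N=16$ there are no elliptic points, and $H_{16}=\{a:a\equiv\pm1\bmod8\}$. The stabilizer of a cusp with denominator $d\mid 16$ has diagonal entries $\pm1$ modulo $16/\gcd(d,16/d)$. So only the two cusps with $d=4$ can be branch points.
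\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-families}]
Let $(E_0,C)$ correspond to a rational point of $X_N$, and put $E=E_0/C[m]$. The images of $E_0[m]$ and $C$ are rational cyclic subgroups $C'$ and $C''$ of $E$. They have orders $m$ and $n$, and they meet trivially.

Corollary~\ref{cor-basic} shows that $T$ contains the group in the table. Indeed, $T$ contains $C''$ and $E[2]$, and also $E[3]$ if $3\mid n$; this settles $m=1$. For $m=3$, part (d) gives $E[9]\subseteq T$. For even $m$, we have $E[2]\subseteq E(\Q)$, and $G_\Q$ acts by $\pm1$ on each of $C'$ and $C''$ (for $n=8$, by the description of $H_{16}$). Part (c) then gives a subgroup $\ZZ{2m}{2n}$, to which we add $E[3]$ when $n=6$.

For the upper bound, let $R$ be a common multiple of the exponents of the 20 groups, so that $T\subseteq E[R]$. For the generic pair over $\Q(X_N)$, the Galois image on the $NR$-torsion contains the image of $\Gamma_1(N)$ up to sign. In particular it contains $\mat1101$ and $\mat10N1$ up to sign, in a basis whose first vector spans a group containing $C$. By Lemma~\ref{lem-genus} and Hilbert's irreducibility theorem, the same holds at infinitely many rational points, and these give infinitely many values of $j(E)$. Passing from $E_0$ to $E$ divides the first basis vector of the Tate module by $m$. So at these points the image of $G_\Q$ in $\Aut E[R]$ contains, up to sign,
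\[
U=\begin{pmatrix}1&m\\0&1\end{pmatrix}\qquad\text{and}\qquad U'=\begin{pmatrix}1&0\\n&1\end{pmatrix}.
\]
By Lemma~\ref{lem-field}, the subgroup of $\Aut T$ generated by $G_\Q$ and $-1$ has exponent dividing $6$ and abelian Sylow subgroups. We draw three conclusions.
\begin{enumerate}[(i)]
\item Both $U^6$ and $U'^6$ fix $T$ pointwise, so $T$ embeds in $\ZZ{6m}{6n}$.
\item If $3\nmid N$, then $U$ and $U'$ have no common stable line in $E[3]$, so $T(3)=0$ by Corollary~\ref{cor-basic}(d).
\item If a prime $p$ divides $N$, then $U$ and $U'$ generate a $p$-group modulo $p$, hence modulo every power of $p$. They therefore commute on $T(p)$. Since $UU'-U'U=\mat N00{-N}$, the group $T(p)$ is killed by $N$.
\end{enumerate}
For each $(m,n)$, the largest group allowed by (i)--(iii) is the one in the table.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berndt} B.~C. Berndt, \emph{Ramanujan's notebooks, Part IV}, Springer, 1994.

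\bibitem{chou} M.~Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\Q$}, Pacific J. Math. \textbf{302} (2019), 481--509.

\bibitem{daniels} H.~B. Daniels, \emph{Torsion subgroups of rational elliptic curves over the compositum of all $D_4$ extensions of the rational numbers}, J. Algebra \textbf{509} (2018), 535--565.

\bibitem{DLNS} H.~B. Daniels, \'A.~Lozano-Robledo, F.~Najman, and A.~V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. \textbf{87} (2018), 425--458; arXiv:1509.00528.

\bibitem{fujita} Y.~Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\Q$}, J. Number Theory \textbf{114} (2005), 124--134.

\bibitem{GL} E.~Gonz\'alez-Jim\'enez and \'A.~Lozano-Robledo, \emph{Elliptic curves with abelian division fields}, Math. Z. \textbf{283} (2016), 835--859.

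\bibitem{kenku} M.~A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{knapp} A.~W. Knapp, \emph{Elliptic curves}, Princeton University Press, 1992.

\bibitem{laska} M.~Laska and M.~Lorenz, \emph{Rational points on elliptic curves over $\Q$ in elementary abelian $2$-extensions of $\Q$}, J. Reine Angew. Math. \textbf{355} (1985), 163--172.

\bibitem{ligozat} G.~Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France \textbf{43} (1975).

\bibitem{lozano} \'A.~Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{maier} R.~S. Maier, \emph{On rationally parametrized modular equations}, J. Ramanujan Math. Soc. \textbf{24} (2009), 1--73.

\bibitem{mazur1} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

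\bibitem{mazur2} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{najman} F.~Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{RZB} J.~Rouse and D.~Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015), Art.~12.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{silverman} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{silverman2} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{ST} J.~H. Silverman and J.~Tate, \emph{Rational points on elliptic curves}, Springer, 1992.

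\bibitem{sutherland} A.~V. Sutherland, \emph{A local-global principle for rational isogenies of prime degree}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 475--485.

\bibitem{SZ} A.~V. Sutherland and D.~Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017), 1199--1229.

\end{thebibliography}

\end{document}
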